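# On Ranks of Syzygies of Equivariant Modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the binomial lower bounds conjectured by Buchsbaum, Eisenbud and Horrocks for two classes of modules with a reductive group of symmetries, in characteristic zero. The bound on Betti numbers holds for every equivariant module on a space of generic, symmetric or alternating matrices, on an orthogonal or symplectic space, and on any product of such spaces. The stronger bound on ranks of syzygies holds for graded $GL_w$-equivariant modules of finite length on $u$ vectors and covectors, outside the first and last $u$ positions, once $w$ is large in terms of $u$ alone. For arbitrary $w$ it holds in every position up to a factor $(w+1)^{u^2}$.

*Key words and phrases:* syzygy, Betti number, Horrocks' conjecture, equivariant module, Koszul homology.

---

This paper concerns the size of the syzygies $S_i(M)$ of a module $M$ of finite projective dimension. Evans and Griffith [E-G] used order ideals of minimal generators to show that a non-free $i$-th syzygy has rank at least $i$ when the ring contains a field. Dutta [D] obtained reductions and special cases of their order ideal statement in mixed characteristic. The general statement now follows from André's big Cohen–Macaulay algebras [A], by the argument of [Br-H, §9.5].

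For modules of large codimension the ranks are expected to be far larger than order ideals predict ([B-E2], [Ha, Problem 24]).

**Buchsbaum–Eisenbud–Horrocks Conjecture.** *Let $M\neq0$ be a finitely generated module of codimension $c$ over a regular local ring. Then*
$$\operatorname{rank}S_i(M)\ge\binom{c-1}{i-1}\qquad(1\le i\le c).$$
*In particular $\beta_i(M)\ge\binom ci$ for all $i$.*

The conjecture is known for $c\le4$. The inequality for Betti numbers is also known in the following cases:

- cyclic modules whose minimal resolution is a commutative differential graded algebra [B-E2];
- multigraded modules ([Cha], [Sa]);
- ideals in the linkage class of a complete intersection [H-U];
- modules killed by the square of the maximal ideal [Chg];
- graded modules whose regularity is small relative to the degrees of their relations [Er].

Walker [W] proved the consequence $\sum\beta_i\ge2^c$ outside characteristic two; for characteristic two see [V-W]. The general bounds for a single syzygy recorded in the survey [B-G] are linear in $c$.

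Equivariant modules have entered the subject recently. An irreducible representation of a simple Lie algebra, restricted to an abelian nilradical, is a module of finite length over a polynomial ring, and Kostant's theorem gives its Betti numbers. Sam, VandeBogert and Weyman [S-V-W] study the rank conjectures for these modules in the classical types. Zhou [Z] verifies the binomial bounds for such a family in type $E_6$.

Our first theorem treats all equivariant modules over these rings, and needs no formula for their resolutions. The basic representations are listed in 1.5. They include the spaces of generic, symmetric and alternating matrices and the standard representations of the orthogonal and symplectic groups, always with the scalars acting.

**Theorem 1.6.** *Let $(G_1,V_1),\dots,(G_s,V_s)$ be basic representations. Let $G=\prod G_j$ act on $V=V_1\oplus\dots\oplus V_s\oplus k^e$, trivially on $k^e$, where $e\le4$. If $M\ne0$ is an equivariant $\operatorname{Sym}V$-module of codimension $c$, then every free resolution $F_\bullet$ of $M$ has $\operatorname{rank}F_i\ge\binom ci$ for all $i$.*

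When every $V_j$ is a line and $e=0$, this is the multigraded case.

Our main theorem concerns the stronger form of the conjecture. Here the group is small compared with the ring: there are $uw$ variables, while a maximal torus has dimension $w+1$.

**Theorem 2.4.** *Let $W=k^w$ and $V=W^{\oplus p}\oplus(W^*)^{\oplus q}$. Put $u=p+q\geq 1$ and $d=uw$. Let $M\neq0$ be a graded $GL(W)$-equivariant $\operatorname{Sym}V$-module of finite length.*

*a) For $1\le i\le d$ we have $\operatorname{rank}S_i(M)\ge(w+1)^{-u^2}\binom{d-1}{i-1}$.*

*b) There is a number $w_0$, depending only on $u$, such that for $w\ge w_0$ and $u<i\le d-u$ we have $\operatorname{rank}S_i(M)\ge\binom{d-1}{i-1}$.*

No bound is imposed on the length, the regularity or the number of generators of $M$. We do not settle the conjecture for modules without symmetry. In b) we also do not reach the first and last $u$ positions when $u\ge3$.

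Both proofs start from Koszul cycles of extreme weight. For a torus, passing to an extreme slice of the module is the idea behind [Cha] and [Sa], and cycles of the same shape appear in Kostant's work [K]. For Theorem 2.4 b) these cycles fall short by a power of $w$. We close the gap by separating two cases. If $M$ contains a large irreducible representation, Weyl's formula recovers the missing power. If it does not, the largest representations in $M$ are so much bigger than their neighbours that most Koszul chains with coefficients in them survive.

Throughout, $k$ is algebraically closed of characteristic zero, $G$ is a connected reductive group, and representations are rational. We fix a maximal torus $T$ and a set of positive roots, and write $L(\lambda)$ for the irreducible representation of highest weight $\lambda$.

For a representation $V$ of dimension $d$ we put $R=\operatorname{Sym}V$ and $\mathfrak m=VR$. An *equivariant module* is a finitely generated $R$-module $M$ with a $G$-action for which $V\otimes M\to M$ is equivariant. "Finite length" will mean killed by a power of $\mathfrak m$. For such a module, $S_i(M)$ is the image of the $i$-th map in its minimal resolution over $R_{\mathfrak m}$. The Koszul complex $\bigwedge V\otimes M$ computes $\operatorname{Tor}^R(M,k)$ equivariantly. Standard facts on representations can be found in [F-H].

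## Section 1

We begin with a consequence of Weyl's dimension formula.

**1.1 Lemma.** *For dominant weights $\lambda,\mu$,*
$$\frac{\dim L(\lambda+\mu)}{\dim L(\lambda)}=\prod_{\alpha>0}\left(1+\frac{\langle\mu,\alpha^\vee\rangle}{\langle\lambda+\rho,\alpha^\vee\rangle}\right)\ge1.\tag{1}$$
*If $\langle\lambda,\alpha^\vee\rangle\le u$ for all $\alpha>0$, this ratio is at least $(\dim L(\mu))^{1/(u+1)}$.*

*Proof.* The equality is Weyl's formula. Under the last hypothesis $\langle\lambda+\rho,\alpha^\vee\rangle\le(u+1)\langle\rho,\alpha^\vee\rangle$. Apply the inequality $1+\frac{x}{u+1}\ge(1+x)^{1/(u+1)}$ with $x=\langle\mu,\alpha^\vee\rangle/\langle\rho,\alpha^\vee\rangle$ to each factor. ∎

Call a real linear function $\xi$ on the weights *regular* if it is positive on the positive roots. It splits $V=V_+\oplus V_0\oplus V_-$ according to its sign on the weights of $V$. For an equivariant module $M\ne0$ of finite length, let $M^\xi$ be the sum of the nonzero weight spaces $M_\mu$ for which $\xi(\mu)$ is largest.

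**1.2 Proposition.** *Let $\xi$ be regular, let $n=\dim V_+$, and let $\epsilon$ generate $\bigwedge^nV_+$. Then $M^\xi$ is a module over $R_0=\operatorname{Sym}V_0$, and its weights are dominant. Every element of $\epsilon\wedge\bigwedge V_0\otimes M^\xi$ is killed by the positive root vectors. The map $z\mapsto\epsilon\wedge z$ induces injections*
$$\operatorname{Tor}_j^{R_0}(M^\xi,k)\hookrightarrow\operatorname{Tor}^R_{n+j}(M,k),$$
*whose source is nonzero for $0\le j\le\dim V_0$.*

*Proof.* By maximality, $V_0M^\xi\subset M^\xi$ and $V_+M^\xi=0$. The weight spaces of $\bigwedge V\otimes M$ on which $\xi$ is largest add up to exactly $\epsilon\wedge\bigwedge V_0\otimes M^\xi$. Positive root vectors raise $\xi$, so they kill this space and $M^\xi$. In particular the weights of $M^\xi$ are dominant.

The Koszul differential preserves weights, so this space is a direct summand of the complex. Since $V_+M^\xi=0$, it is, up to sign and a shift by $n$, the Koszul complex of $M^\xi$ over $R_0$. Finally, a nonzero $R_0$-module of finite length has projective dimension $\dim V_0$. ∎

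The next lemma describes when an extreme weight can be a character of $G$.

**1.3 Lemma.** *Let $V=V_1\oplus V'$, with $G$ acting trivially on $V'$. Suppose that the regular function $\xi$ takes both a positive and a negative value on the weights of each irreducible summand of $V_1$. If $\mu$ is a weight of $M^\xi$ with $\dim L(\mu)=1$, then $M_\mu$ is a direct summand of the $R$-module $M$, and $V_1M_\mu=0$.*

*Proof.* All nonzero vectors of $M_\mu$ are highest weight vectors, so $M_\mu$ is the isotypic component of $M$ of type $L(\mu)$. Let $\pi:M\to M_\mu$ be the equivariant projection. It commutes with $V'$.

Let $U$ be an irreducible summand of $V_1$. For $x\in M_\mu$, the subspace $\{v\in U:vx=0\}$ is $G$-stable and contains $U_+\neq0$. Hence $UM_\mu=0$. The subspace $\{v\in U:\pi(vM)=0\}$ is also $G$-stable, and it contains $U_-\ne0$ by maximality of $\xi(\mu)$. Hence $\pi(UM)=0$. Thus $\pi$ is $R$-linear. ∎

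Ranks of syzygies can also be read from the Koszul complex. This will be used in Section 2.

**1.4 Lemma.** *Let $M$ have finite length and let $V'\subset V$ be any hyperplane. Then $\operatorname{rank}S_{a+1}(M)$ is the dimension of the image of*
$$H_a(\textstyle\bigwedge V'\otimes M)\to H_a(\bigwedge V\otimes M).$$

*Proof.* Let $F_\bullet$ be the minimal resolution of $M$, and let $D$ be the discrete valuation ring $R_{\mathfrak m}/V'R_{\mathfrak m}$. The map in question is $\operatorname{Tor}_a(M,D)\to\operatorname{Tor}_a(M,k)=F_a\otimes k$. Its image is the reduction of the module $Z_a$ of cycles in $F_a\otimes D$.

The module $Z_a$ is a direct summand of $F_a\otimes D$. Its rank is $\operatorname{rank}S_{a+1}(M)$, because $F_\bullet$ is split exact at the prime $V'R_{\mathfrak m}$. ∎

**1.5.** We call $(G,V)$ *basic* if it appears in the following list, up to isogeny and up to replacing $V$ by $V^*$. The factor $\mathbb G_m$ always acts by nontrivial scalars.

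1. $\mathbb G_m\times SL_m\times SL_n$ on $k^m\otimes k^n$, with $m,n\ge1$.
2. $\mathbb G_m\times SL_n$ on $S^2k^n$ with $n\ge2$, or on $\bigwedge^2k^n$ with $n\ge3$.
3. $\mathbb G_m\times SO_n$ on $k^n$, with $n\ge3$.
4. $\mathbb G_m\times \mathrm{Spin}_{10}$ on a half-spin representation, or $\mathbb G_m\times E_6$ on a representation of dimension $27$.
5. $\mathbb G_m\times Sp_{2n}$ on $k^{2n}$, with $n\ge2$.

We need two classical facts about this list.

*Kostant's decomposition.* In cases 1–4 there is a simple Lie algebra with a grading $\mathfrak h_{-1}\oplus\mathfrak h_0\oplus\mathfrak h_1$ such that $\operatorname{Lie}G=\mathfrak h_0$ and $V=\mathfrak h_{-1}$. As positive roots of $\mathfrak h$ take the positive roots of $G$ together with the roots of $\mathfrak h_1$. Let $\Omega$ be the set of elements $y$ of the Weyl group of $\mathfrak h$ such that $y^{-1}\alpha>0$ for every positive root $\alpha$ of $G$.

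For $y\in\Omega$, exactly $\ell(y)$ weights $\alpha$ of $V$ satisfy $y^{-1}\alpha>0$, and they determine $y$. Let $\delta_y$ be their sum. By [K, Theorem 5.14],
$$\textstyle\bigwedge^iV=\bigoplus_{y\in\Omega,\ \ell(y)=i}L(\delta_y).\tag{2}$$
The function $\xi_y(\alpha)=\operatorname{height}(y^{-1}\alpha)$ is regular. For it $V_0=0$, $\dim V_+=\ell(y)$, and $\epsilon$ has weight $\delta_y$.

*Normal spaces to orbits.* In every basic case $G$ has finitely many orbits on $V^*$. If $x$ lies in an orbit that is not open, its stabilizer contains a subgroup $H$ for which the normal space $N$ to the orbit at $x$ is a basic representation. For $x=0$ this is clear. The other cases are as follows.

- For a generic, symmetric or alternating matrix in normal form, $N$ is the complementary block. It is a space of matrices of the same kind.
- For an isotropic vector in case 3, $N$ is the opposite isotropic line.
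- The half-spin representation decomposes under $SL_5$ into pieces of dimensions $1,10,5$. For $x$ in the first piece, $N$ is the last.
- The representation of $E_6$ decomposes under $\mathrm{Spin}_{10}$ into pieces of dimensions $1,16,10$. For $x$ in the first piece, $N$ is the last. For $x$ a non-isotropic vector of the last piece, $N$ is the first.

Each time, a one-parameter subgroup fixes $x$ and acts on $N$ by nontrivial scalars. A line $N$ is case 1 with $m=n=1$.

**1.6 Theorem.** *Let $(G_1,V_1),\dots,(G_s,V_s)$ be basic. Let $G=\prod G_j$ act on $V=V_1\oplus\dots\oplus V_s\oplus k^e$, trivially on $k^e$, where $e\le4$. If $M\ne0$ is an equivariant module of codimension $c$, then every free resolution $F_\bullet$ of $M$ has $\operatorname{rank}F_i\ge\binom ci$ for all $i$.*

*Proof.* Suppose first that $M$ has finite length. We use induction on $s$.

If $s=0$, then $d\le4$ and the assertion is known. Indeed, $\beta_0,\beta_d\ge1$. For $d\geq1$ the generalized principal ideal theorem [B-E1], applied to $M$ and to $\operatorname{Ext}^d_R(M,R)$, gives
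$$\beta_1-\beta_0\ge d-1,\qquad\beta_{d-1}-\beta_d\ge d-1.\tag{3}$$
For $d=4$ it follows that $\beta_2=(\beta_1-\beta_0)+(\beta_3-\beta_4)\ge6$.

Let $s\ge1$. Write $V=V_1\oplus V'$, with dimensions $d_1$ and $d'$, and put $A=\operatorname{Sym}V'$. We apply 1.2 to the group $G_1$ and to a regular $\xi$ that vanishes on no weight of $V_1$. Then $V_0=V'$.

Let $\delta$ be the weight of $\epsilon$ and choose a weight $\mu$ of $M^\xi$. The weight space $M_\mu$ is a nonzero $A$-module, equivariant for $G_2\times\dots\times G_s$. By induction $\beta_j^A(M_\mu)\ge\binom{d'}j$. Hence by 1.2,
$$L(\delta+\mu)\ \text{ occurs in }\operatorname{Tor}_i^R(M,k)\text{ at least }\binom{d'}{i-\dim V_+}\text{ times}.\tag{4}$$

Two such functions $\xi,\tilde\xi$ with different spaces $V_+$ give different weights $\delta+\mu$. To see this, suppose that $\tilde\delta+\tilde\mu=\delta+\mu$. Then $\tilde\epsilon\otimes M_{\tilde\mu}$ lies in the $\xi$-extreme part $\epsilon\wedge\bigwedge V'\otimes M^\xi$ of the Koszul complex. So $\tilde\epsilon$ is proportional to $\epsilon$.

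In cases 1–4 take the functions $\xi_y$, $y\in\Omega$. By (4), (1) and (2),
$$\beta_i(M)\ge\sum_{y\in\Omega}\dim L(\delta_y)\binom{d'}{i-\ell(y)}=\sum_r\binom{d_1}{r}\binom{d'}{i-r}=\binom di.$$

In case 5 we have $d_1=2n$. Write weights as $(t;\nu_1,\dots,\nu_n)$, normalized so that $t=1$ on $V_1$. For $0\le r\le2n$ put
$$\xi_r=(r-n)t+\sum_{l=1}^n\left(n+\tfrac12-l\right)\nu_l.$$
This function is regular, vanishes on no weight of $V_1$, and has $\dim V_+=r$. Let $\delta_r,\mu_r$ be the corresponding weights. On $Sp_{2n}$ the weight $\delta_r$ is the fundamental weight $\omega_l$, where $l=\min(r,2n-r)$ and $\omega_0=0$.

Suppose $\dim L(\mu_r)=1$ for some $0<r<2n$. By 1.3, $M_{\mu_r}$ is a direct summand of $M$ killed by $V_1$. Its $i$-th Betti number over $R$ is $\sum_j\binom{2n}{i-j}\beta_j^A(M_{\mu_r})\ge\binom di$, and we are done.

Otherwise, by (4) it suffices to show $\dim L(\delta_r+\mu_r)\ge\binom{2n}r$ for $0<r<2n$. We have
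$$\dim L(\omega_l)=\binom{2n}l-\binom{2n}{l-2}\ge\frac{4n+2}{(n+1)(n+2)}\binom{2n}r.$$
The weight $\mu_r$ is positive on some simple coroot. Join this coroot to the highest coroot by an increasing chain of coroots of heights $h=1,\dots,2n-1$. On each of them $\mu_r$ is at least $1$ and $\omega_l$ is at most $2$. So the ratio in (1) is at least
$$\prod_{h=1}^{2n-1}\left(1+\frac1{h+2}\right)=\frac{2n+2}3.$$
The product of the two fractions is $(8n+4)/(3n+6)\ge1$. This completes the case of finite length.

Now let $M$ be arbitrary, and let $Z\subset V^*$ be a component of its support of codimension $c$. It is $G$-stable. By 1.5, $Z$ has a dense open subset $O_1\times\dots\times O_s\times Z'$, where the $O_j$ are orbits and $Z'\subset k^e$. Choose a closed point $x$ of this subset at which $Z$ is smooth and $M$ is Cohen–Macaulay, and which lies on no other component of the support.

Let $H$ be the product of the subgroups given by 1.5 for those $O_j$ that are not open. Let $N$ be an $H$-stable complement to $T_xZ$ in $V^*$. Then $\dim N=c$, and $(H,N^*)$ again has the form required in the theorem.

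The affine space $x+N$ is $H$-stable and meets $Z$ transversally at $x$. Its $d-c$ linear equations therefore form a regular sequence on both $R_x$ and $M_x$. The quotient of $M_x$ by this sequence is a nonzero $H$-equivariant $\operatorname{Sym}N^*$-module of finite length, with the same Betti numbers as $M_x$. Hence $\operatorname{rank}F_i\ge\beta_i^{R_x}(M_x)\ge\binom ci$. ∎

**1.7 Corollary.** *Suppose that $e=0$ and that every $(G_j,V_j)$ is of type 1–4. Let $F_\bullet$ be a bounded complex of equivariant free modules whose homology is nonzero and of finite length. Then $\sum\operatorname{rank}F_i\ge2^d$.*

*Proof.* There is an equivariant spectral sequence from $\bigwedge V\otimes H(F_\bullet)$ to $H(F_\bullet\otimes k)$ whose differentials lower the exterior degree. Decomposition (2) holds for $V$, with $\Omega=\prod\Omega_j$. For each $\xi_y$ the extreme part $\epsilon\otimes H(F_\bullet)^{\xi_y}$ lies in a single exterior degree, so it survives. As above we obtain distinct constituents $L(\delta_y+\mu_y)$ of $H(F_\bullet\otimes k)$. Their total dimension is at least $\sum\dim L(\delta_y)=2^d$. ∎

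**Remark.** Case 5 must be excluded in 1.7. For even $d\ge8$, the complex of Iyengar and Walker [I-W] has total rank less than $2^d$. It is the cone of the map $k\to k[2]$ given by a symplectic form, so it is equivariant for the symplectic group.

## Section 2

In this section $W=k^w$ and $V=W^{\oplus p}\oplus(W^*)^{\oplus q}$, with $u=p+q\geq1$ and $d=uw$. Replacing $W$ by $W^*$ if necessary, we assume $p\ge1$. We take $G=\mathbb G_m\times GL(W)$, where the first factor records the grading. If $q=0$, the centre of $GL(W)$ already supplies a grading.

Let $\omega_l=(1^l,0^{n-l})$. For a dominant weight $\nu$ of $GL_n$ define its *size* by
$$|\nu|=\sum_{l=1}^{n-1}\min(l,n-l)(\nu_l-\nu_{l+1})=\sum_{l\le n/2}(\nu_l-\nu_{n+1-l}).$$
Size is additive, $|\omega_l|=\min(l,n-l)$, and $|\nu|=0$ exactly when $\dim L(\nu)=1$. The size of a weight of $G$ means that of its $GL(W)$-component.

**2.1 Lemma.** *The following estimates hold for $GL_n$.*

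*a) $\dim L(\nu)\le n^{|\nu|}$.*

*b) If $|\nu|\ge s\ge1$ and $n\ge8s$, then $\dim L(\nu)\ge\left(\frac n{8s}\right)^s$.*

*c) If $0\le c_1,\dots,c_u\le n$, then $\dim L(\omega_{c_1}+\dots+\omega_{c_u})\ge(n+1)^{-u(u-1)/2}\prod_l\binom n{c_l}$.*

*Proof.* a) Up to a power of the determinant, $L(\nu)$ lies in a tensor product of the representations $L(\omega_l)$, each taken $\nu_l-\nu_{l+1}$ times. Also $\binom nl\le n^{\min(l,n-l)}$.

b) Write $\nu$, modulo the determinant, as a sum of fundamental weights. By (1) we may discard summands. If one summand has size at least $s$, then $\dim L(\nu)\ge\binom ns\ge(n/s)^s$.

Otherwise we may assume that $t=|\nu|$ satisfies $s\le t<2s$. Then $\nu_{t+1}=\dots=\nu_{n-t}$, and we normalize this common value to be $0$. The absolute values of the remaining coordinates add up to $t$. For $l\le t$, the roots $e_l-e_h$ with $t<h\le n-t$ contribute to Weyl's formula at least
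$$\prod_{g=t}^{n-t-1}\left(1+\frac{\nu_l}g\right)=\prod_{f=0}^{\nu_l-1}\frac{n-t+f}{t+f}\ge\left(\frac{n-t}{2t}\right)^{\nu_l}\ge\left(\frac n{8s}\right)^{\nu_l}.$$
The last $t$ coordinates contribute in the same way, and all other factors are at least $1$. Hence $\dim L(\nu)\ge\left(\frac n{8s}\right)^t\ge\left(\frac n{8s}\right)^s$.

c) Assume $c_1\ge\dots\ge c_u$ and use the hook-content formula for the diagram with these column lengths. The numerators in column $l$ have product at least $n!/(n-c_l)!$. The hook lengths in that column have product at most
$$\prod_{g=1}^{c_l}(g+u-l)=c_l!\binom{c_l+u-l}{u-l}\le c_l!\,(n+1)^{u-l}.$$
Multiplying over $l$ gives the assertion. ∎

**2.2.** Let $w\ge3$ and $0\le a\le(d-1)/2$. Write
$$a=\kappa u+j,\qquad0\le j<u,$$
so that $\kappa<w/2$. Let $e_1,\dots,e_w$ be the standard basis of $W$. Call a regular $\xi$ *adapted to $a$* if the following two conditions hold.

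- $V_+$ is spanned by $e_1,\dots,e_\kappa$ in each copy of $W$ and by $e^*_{w-\kappa+1},\dots,e_w^*$ in each copy of $W^*$.
- $V_0$ is spanned by the copies of $e_{\kappa+1}$ and $e^*_{w-\kappa}$.

One adapted function is
$$\xi_1(t;\nu)=\left(\kappa+1-\tfrac{w+1}2\right)t+\sum_l\left(\tfrac{w+1}2-l\right)\nu_l.$$
It takes the value $\kappa+1-l$ on $e_l$ and the value $l-(w-\kappa)$ on $e_l^*$.

Put $h=\lfloor w/2\rfloor+2$, so that $\kappa+1<h\le w$. Let $GL_{w-1}$ be the subgroup that fixes $e_h$ and preserves the span of the other basis vectors. For a dominant weight $\nu$ let $\nu'$ be its restriction, obtained by deleting the $h$-th coordinate. Thus $\omega_l'=\omega_l$ for $l<h$, and $\omega'_l=\omega_{l-1}$ for $l\ge h$. In both cases $|\omega'_l|\ge\min(|\omega_l|,w-h)$. By additivity,
$$|\nu'|\ge\min(|\nu|,w-h).\tag{5}$$

**Proposition.** *Let $M\ne0$ be equivariant of finite length, and let $\xi$ be adapted to $a$. There are a weight $\mu$ of $M^\xi$ and a dominant weight $\lambda$ such that:*

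*i) $\operatorname{rank}S_{a+1}(M)\ge\dim L(\lambda'+\mu')$;*

*ii) $\dim L(\lambda')\ge(w+1)^{-u^2}\binom da$;*

*iii) $\langle\lambda',\alpha^\vee\rangle\le u$ for all positive roots $\alpha$, and $|\lambda'|=a$ if $w\ge2\kappa+6$.*

*Proof.* By 1.2 there is a weight vector $z\in\epsilon\wedge\bigwedge^jV_0\otimes M^\xi$ which is a cycle and has nonzero class in $\operatorname{Tor}_a^R(M,k)$. Its weight is $\lambda+\mu$, where $\mu$ is a weight of $M^\xi$ and $\lambda$ is a weight of $\epsilon\wedge\bigwedge^jV_0$.

Modulo characters of $G$, we have $\lambda=\omega_{c_1}+\dots+\omega_{c_u}$. For a copy of $W$, $c_l$ is $\kappa$ or $\kappa+1$. For a copy of $W^*$, it is $w-\kappa$ or $w-\kappa-1$. The second alternative occurs exactly $j$ times in all. This gives iii).

Let $V'$ be the span of all standard basis vectors of $V$ except $e_h$ in the first copy of $W$. This hyperplane is $GL_{w-1}$-stable, and $z\in\bigwedge^aV'\otimes M$ because $h>\kappa+1$. The image in 1.4 is therefore a representation of $GL_{w-1}$ containing a highest weight vector of weight $\lambda'+\mu'$. This proves i).

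For ii), write $\omega'_{c_l}=\omega_{c'_l}$. Then $\binom{w-1}{c_l'}\ge\frac1w\binom w{c_l}$. By 2.1 c),
$$\dim L(\lambda')\ge w^{-u(u+1)/2}\binom w\kappa^{u-j}\binom w{\kappa+1}^j.$$
On the other hand, binomial coefficients are log-concave, so
$$\binom da=\sum_{a_1+\dots+a_u=a}\ \prod_l\binom w{a_l}\le(w+1)^{u-1}\binom w\kappa^{u-j}\binom w{\kappa+1}^j.$$
Since $u(u+1)/2+u-1\le u^2$ for every integer $u$, ii) follows. ∎

When all the representations in $M$ have small size, we count cycles directly.

**2.3 Lemma.** *Let $b\ge1$, $C=ub(8b)^b$ and $w\ge4C$. Let $M$ be equivariant of finite length, and suppose that the largest size $s$ of a highest weight of $M$ satisfies $1\le s\le b$. Then*
$$\operatorname{rank}S_{a+1}(M)\ge\binom{d-1}a\qquad\text{for }\ 4Cu\le a\le\frac{d-1}2.$$

*Proof.* Let $\nu$ have size $s$. Then $\nu_l>\nu_{l+1}$ is possible only for $l\le s$ or $l\ge w-s$. By Pieri's rule, the constituents of $W\otimes L(\nu)$ and of $W^*\otimes L(\nu)$ arise by changing one of the first or last $s+1$ coordinates of $\nu$ by one. They have size $s+1$ or $s-1$, and in each of the two products at most $s$ of them have size $s-1$.

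By 2.1 a) and b), the constituents of size $s-1$ in $V\otimes L(\nu)$ have total dimension at most
$$us\,w^{s-1}\le\frac Cw\dim L(\nu).$$
The same holds for $V^*\otimes L(\nu)$.

Let $P\subset M$ be the sum of the constituents of size $s$, and let $\pi:M\to P$ be the equivariant projection. Consider the multiplication map $V\otimes P\to M$ and the map
$$\phi:M\to V^*\otimes P,\qquad\phi(x)(v)=\pi(vx).$$
As $M$ has no constituent of size $s+1$, the images of both maps consist of constituents of size $s-1$. Thus
$$\dim VP\le\frac Cw\dim P,\qquad\dim(M/\ker\phi)\le\frac Cw\dim P.$$

Fix a hyperplane $V'\subset V$. The Koszul differential $\partial$ sends $\bigwedge^aV'\otimes P$ into $\bigwedge^{a-1}V'\otimes VP$. So the cycles in $\bigwedge^aV'\otimes P$ form a space of dimension at least
$$\left[\binom{d-1}a-\frac Cw\binom{d-1}{a-1}\right]\dim P.$$

A cycle in this space that bounds in $\bigwedge V\otimes M$ lies in the image of $(1\otimes\pi)\partial$. That map factors through $\bigwedge^{a+1}V\otimes(M/\ker\phi)$. By 1.4,
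$$\operatorname{rank}S_{a+1}(M)\ge\left[\binom{d-1}a-\frac Cw\binom{d-1}{a-1}-\frac Cw\binom d{a+1}\right]\dim P.$$
Here $\binom{d-1}{a-1}\le\binom{d-1}a$ and $\binom d{a+1}=\frac{uw}{a+1}\binom{d-1}a$. The bracket is therefore at least
$$\left(1-\frac Cw-\frac{Cu}{a+1}\right)\binom{d-1}a\ge\frac12\binom{d-1}a.$$
Since $s\ge1$, we have $\dim P\ge2$, and the lemma follows. ∎

We can now combine the two estimates.

**2.4 Theorem.** *Let $M\ne0$ be a graded $GL(W)$-equivariant $R$-module of finite length.*

*a) For $1\le i\le d$ we have $\operatorname{rank}S_i(M)\ge(w+1)^{-u^2}\binom{d-1}{i-1}$.*

*b) There is a number $w_0$, depending only on $u$, such that for $w\ge w_0$ and $u<i\le d-u$ we have $\operatorname{rank}S_i(M)\ge\binom{d-1}{i-1}$.*

*Proof.* The module $M^\vee=\operatorname{Ext}^d_R(M,R)$ is again equivariant of finite length, and its minimal resolution is dual to that of $M$. Hence $\operatorname{rank}S_i(M^\vee)=\operatorname{rank}S_{d+1-i}(M)$. So we may assume that $a=i-1\le(d-1)/2$.

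a) For $w\ge3$ this follows from 2.2 i), ii) and (1). For $w\le2$ the right side is at most $2^{2u-1-u^2}\le1$, and there is nothing to prove.

b) Put
$$b=u^2(u+1),\qquad C=ub(8b)^b,\qquad K=4C.$$
Below, "$w$ large" always means large in terms of $u$ alone.

If $k$ is a direct summand of the $R$-module $M$, the Koszul complex is a summand of its resolution and we are done. Assume this is not the case. Since $a\ge u$, we have $\kappa\ge1$. So any adapted $\xi$ takes both signs on every copy of $W$ and of $W^*$. By 1.3,
$$|\mu|\ge1\quad\text{for every weight $\mu$ of }M^\xi.\tag{6}$$

*Case 1: $\kappa\le K$.* Then $a<(K+1)u$. Apply 2.2 with $\xi=\xi_1$. For $w$ large, 2.2 iii), (5) and (6) give $|\lambda'+\mu'|\ge a+1$. By 2.2 i) and 2.1 b),
$$\operatorname{rank}S_{a+1}(M)\ge\left(\frac{w-1}{8(a+1)}\right)^{a+1}.$$
As $a$ is bounded in terms of $u$, this exceeds $(uw)^a\ge\binom{d-1}a$ for $w$ large.

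*Case 2: $\kappa>K$, and every highest weight of $M$ has size at most $b$.* By (6), some highest weight has positive size. Also $a\ge\kappa u>4Cu$. For $w\ge4C$ the assertion is Lemma 2.3.

*Case 3: $\kappa>K$, and $M$ has a highest weight $\nu$ with $|\nu|>b$.* We choose $\xi$ so that it detects this weight. Put
$$\xi_0(t;\sigma)=\sum_{l=1}^{K+1}(\sigma_l-\sigma_{w+1-l})=\sum_{l=1}^{w-1}\min(l,\,w-l,\,K+1)(\sigma_l-\sigma_{l+1}).$$
For dominant $\sigma$ the second expression shows that
$$\min(|\sigma|,K+1)\le\xi_0(\sigma)\le|\sigma|.\tag{7}$$

The function $\xi_0$ is nonnegative on the positive roots. Since $K+1\le\kappa<w/2$, its value on each standard basis vector of $V$ is either zero or of the same strict sign as the value of $\xi_1$. Hence $\xi=\xi_0+\eta\xi_1$ is adapted to $a$ for every $\eta>0$.

The module $M$ has finitely many weights. So we can choose $\eta$ small enough that every weight of $M^\xi$ maximizes $\xi_0$ among them. Let $\lambda,\mu$ be given by 2.2 for this $\xi$. Since $K\ge b$, (7) yields
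$$|\mu|\ge\xi_0(\mu)\ge\xi_0(\nu)\ge b+1.$$
For $w$ large, (5) gives $|\mu'|\ge b+1$. Now 2.2, 1.1 and 2.1 b) give
$$\operatorname{rank}S_{a+1}(M)\ \ge\ \dim L(\lambda')\,\bigl(\dim L(\mu')\bigr)^{\frac1{u+1}}\ \ge\ \frac{1}{(w+1)^{u^2}}\left(\frac{w-1}{8(b+1)}\right)^{u^2+\frac1{u+1}}\binom da.$$
The coefficient of $\binom da$ depends only on $u$ and $w$, and it tends to infinity with $w$. Since $\binom da\ge\binom{d-1}a$, the proof is complete. ∎

**2.5 Corollary.** *In the situation of 2.4, let $w\ge w_0$. Then $\beta_i(M)\ge\binom di$ for $u<i<d-u$. If $u\le2$, the rank conjecture holds for $M$ in every position.*

*Proof.* The first assertion follows from $\beta_i=\operatorname{rank}S_i+\operatorname{rank}S_{i+1}$. For the second, the positions $i=1,d$ are trivial, and the positions $i=2,d-1$ are the inequalities (3), which hold for every $d\geq 1$. ∎

**2.6 Corollary.** *Let $V$ be the sum of $n$ copies of the standard representation of $Sp_{2w}$ or $SO_{2w}$. Then the conclusions of 2.4 and 2.5 hold, with $u=2n$, for every nonzero graded equivariant module of finite length.*

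*Proof.* Restrict to the subgroup $GL(W)$ preserving a decomposition $k^{2w}=W\oplus W^*$ into isotropic subspaces. ∎

## References

[A] Y. André, *La conjecture du facteur direct*, Publ. Math. IHÉS 127 (2018).

[B-G] A. Boocher and E. Grifo, *Lower bounds on Betti numbers*, arXiv:2108.05871.

[Br-H] W. Bruns and J. Herzog, *Cohen–Macaulay Rings*, Cambridge University Press, 1993.

[B-E1] D. Buchsbaum and D. Eisenbud, *Remarks on ideals and resolutions*, Symposia Math. XI (1973).

[B-E2] D. Buchsbaum and D. Eisenbud, *Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3*, Amer. J. Math. 99 (1977).

[Chg] S.-T. Chang, *Betti numbers of modules of exponent two over regular local rings*, J. Algebra 193 (1997).

[Cha] H. Charalambous, *Betti numbers of multigraded modules*, J. Algebra 137 (1991).

[D] S. P. Dutta, *On modules of finite projective dimension*, Nagoya Math. J. 219 (2015).

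[Er] D. Erman, *A special case of the Buchsbaum–Eisenbud–Horrocks rank conjecture*, arXiv:0902.0316.

[E-G] E. G. Evans and P. Griffith, *The syzygy problem*, Ann. of Math. 114 (1981).

[F-H] W. Fulton and J. Harris, *Representation Theory: A First Course*, Springer, 1991.

[Ha] R. Hartshorne, *Algebraic vector bundles on projective spaces: a problem list*, Topology 18 (1979).

[H-U] C. Huneke and B. Ulrich, *The structure of linkage*, Ann. of Math. 126 (1987).

[I-W] S. B. Iyengar and M. E. Walker, *Examples of finite free complexes of small rank and small homology*, Acta Math. 221 (2018).

[K] B. Kostant, *Lie algebra cohomology and the generalized Borel–Weil theorem*, Ann. of Math. 74 (1961).

[S-V-W] S. V Sam, K. VandeBogert and J. Weyman, *Kostant $\rho$-decomposition of homology I. Finite-dimensional representations*, arXiv:2510.01343.

[Sa] L. Santoni, *Horrocks' question for monomially graded modules*, Pacific J. Math. 141 (1990).

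[V-W] K. VandeBogert and M. E. Walker, *The total rank conjecture in characteristic 2*, Duke Math. J. 174 (2025).

[W] M. E. Walker, *Total Betti numbers of modules of finite projective dimension*, Ann. of Math. 186 (2017).

[Z] Z. Zhou, *Inhomogeneous first-order differential operator representations of $E_6$ and graded Betti numbers*, arXiv:2611.15245.
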